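\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Self-shrinkers in $\mathbb R^3$ with constant $S$]
{An elementary proof of the Cheng--Ogata theorem on self-shrinkers in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Ogata proved that a complete self-shrinker in $\mathbb R^3$ whose
second fundamental form has constant norm is a plane, a cylinder or a sphere.
Their proof rests on the generalized maximum principle for the
$\mathcal L$-operator. We give a short proof which needs only two pointwise
identities and the first derivative test. By a separate argument, we also show
that the assumption of completeness can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

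\noindent
An immersed hypersurface $X:M^n\to\mathbb R^{n+1}$, with local unit normal $N$
and mean curvature $H$, is a \emph{self-shrinker} when
\begin{equation}\label{shrinker}
H+\langle X,N\rangle=0.
\end{equation}
Such a hypersurface moves by homotheties under the mean curvature flow, and
Huisken's monotonicity formula \cite{H2} makes these solutions the models for
the singularities of the flow. Throughout, $M$ is connected and has no boundary,
and $S$ is the squared norm of the second fundamental form.

\vskip1mm
\noindent
The basic examples are $\mathbb R^n$, with $S=0$, and
$S^m(\sqrt m)\times\mathbb R^{n-m}$, $1\le m\le n$, with $S=1$. Cao and Li
\cite{CL} showed that no other complete self-shrinker with polynomial volume
growth has $S\le 1$. For $n=2$, Ding and Xin \cite{DX} reached the same
conclusion when $S$ is an arbitrary constant, and Guang \cite{G} shortened their
proof by working at a point nearest to the origin. Without the growth assumption
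the immersion need not be proper, so such a point is no longer guaranteed.
Cheng and Ogata \cite{CO} overcame this and obtained the following theorem.

\begin{theorem}[Cheng--Ogata]\label{main}
Suppose that $X:M^2\to\mathbb R^3$ is a complete self-shrinker on which $S$ is
constant. Then, after a rotation, $X(M)$ is
\begin{enumerate}
\item the plane $\mathbb R^2$,
\item the cylinder $S^1(1)\times\mathbb R$, or
\item the sphere $S^2(\sqrt2)$,
\end{enumerate}
and $X$ is a Riemannian covering of its image.
\end{theorem}

\noindent
In cases (1) and (3) the covering is an isometry, while every covering of the
cylinder satisfies the hypotheses.

\vskip1mm
\noindent
The proof in \cite{CO} replaces the nearest point by a minimizing sequence for
$|X|^2$, and separates two cases according to whether the limiting principal
curvatures agree. When they agree, it needs the second order inequality
$\liminf\mathcal L|X|^2\ge0$, where
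$\mathcal L=\Delta-\langle X,\nabla\,\cdot\,\rangle$. This comes from the maximum
principle of Omori--Yau type due to Cheng and Peng \cite{CP}, and so from
comparison geometry under a lower Ricci bound. Recently Guan and Zhao \cite{GZ}
and Fu and Yang \cite{FY} have treated $n=3$. Both papers use Omori's maximum
principle for the Hessian.

\vskip1mm
\noindent
In section 2 we prove theorem \ref{main} with no second order maximum principle
and no comparison theorem. The choice of the function $|X|^2$ and the linear
equations \eqref{system} are taken from \cite{G} and \cite{CO}. The new step is
to solve these equations at every point, before passing to a limit. The
resulting identity \eqref{key} shows that, if $S>1$, the infimum of $|X|^2$ is
$2S$. The same identity then shows that $2S$ cannot be a lower bound. Beyond
textbook facts, we quote only Simons' formula for hypersurfaces.

\vskip1mm
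\noindent
The identity \eqref{key} also leads to a local statement, which we have not
seen in the literature. It is proved in section 3 and plays no part in
section 2.

\begin{theorem}\label{local}
Suppose that $X:M^2\to\mathbb R^3$ is a self-shrinker, complete or not, on which
$S$ is constant. Then, after a rotation, $X(M)$ lies in one of the three surfaces
of theorem \ref{main}.
\end{theorem}

\section{Proof of theorem 1.1}

\noindent
Let $e_1,e_2$ be a local orthonormal tangent frame with dual frame
$\omega_1,\omega_2$. The second fundamental form $h=(h_{ij})$ is defined by
$$
de_i=\sum_j\omega_{ij}e_j+\sum_jh_{ij}\omega_jN.
$$
Its eigenvalues $\lambda_1,\lambda_2$ satisfy $H=\lambda_1+\lambda_2$ and
$S=\lambda_1^2+\lambda_2^2$. The components $h_{ijk}$ of $\nabla h$ are totally
symmetric by the Codazzi equations. Simons' formula (\cite{S}; see also
\cite[Lemma 2.1]{H1}), valid on every hypersurface of Euclidean space, reads
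\begin{equation}\label{simons}
\Delta h_{ij}=H_{,ij}+H\sum_kh_{ik}h_{kj}-Sh_{ij}.
\end{equation}
We put
$$
x_i=\langle X,e_i\rangle,\qquad
T=\sum_ix_ie_i=\tfrac12\nabla|X|^2,\qquad D=\lambda_1-\lambda_2 .
$$
The function $D^2=2S-H^2$ is defined on all of $M$ and vanishes exactly at the
umbilic points. We shall use the following well-known case of Ekeland's
principle \cite{E}. The same device is applied to $H$ in \cite{FY}.

\begin{lemma}\label{first}
If $f\ge0$ is a smooth function on a complete Riemannian manifold, then there
are points $p_m$ with $f(p_m)\to\inf f$ and $|\nabla f|(p_m)\to0$.
\end{lemma}

\begin{proof}
Fix a point $o$. Closed balls are compact, so $f+\frac1m d(o,\cdot)$ attains its
minimum at some $p_m$. Thus, for every $q$,
$$
f(p_m)\le f(q)+\tfrac1m\bigl[d(o,q)-d(o,p_m)\bigr].
$$
The bracket is at most $d(o,q)$, which gives $f(p_m)\to\inf f$. It is also at
most $d(p_m,q)$, which gives $|\nabla f|(p_m)\le\frac1m$.
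\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Differentiating \eqref{shrinker} twice, we get
\begin{equation}\label{dH}
H_{,i}=\sum_kh_{ik}x_k,\qquad
H_{,ij}=\sum_kh_{ijk}x_k+h_{ij}-H\sum_kh_{ik}h_{kj}.
\end{equation}
Hence \eqref{simons} becomes $\Delta h_{ij}=\sum_kh_{ijk}x_k+(1-S)h_{ij}$. As $S$
is constant, $\sum_{i,j}h_{ij}h_{ijk}=0$, and $\Delta S=0$ gives the standard
formula
\begin{equation}\label{norm}
h_{111}^2+3h_{221}^2+3h_{112}^2+h_{222}^2=|\nabla h|^2=S(S-1).
\end{equation}
At any given point, choose the frame so that $h_{ij}=\lambda_i\delta_{ij}$. The
first derivatives of $H$ and $S$ give, for $k=1,2$,
\begin{equation}\label{system}
h_{11k}+h_{22k}=\lambda_kx_k,\qquad \lambda_1h_{11k}+\lambda_2h_{22k}=0,
\end{equation}
and therefore
\begin{equation}\label{solved}
Dh_{11k}=-\lambda_2\lambda_kx_k,\qquad Dh_{22k}=\lambda_1\lambda_kx_k.
\end{equation}
Multiplying \eqref{norm} by $D^2$, we obtain our first identity,
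\begin{equation}\label{key}
S(S-1)D^2=c_1x_1^2+c_2x_2^2,\qquad c_i=\lambda_i^2(S+2\lambda_i^2).
\end{equation}
The second is immediate from \eqref{shrinker}:
\begin{equation}\label{pyth}
|X|^2=H^2+|T|^2=2S-D^2+|T|^2.
\end{equation}

\noindent
We claim that $\nabla h\equiv0$. Otherwise, by \eqref{norm}, $S>1$ and $\nabla h$
vanishes nowhere. The non-umbilic points are then dense, because on an open set
of umbilic points $h_{ij}=\pm\sqrt{S/2}\,\delta_{ij}$ would be parallel. Lemma
\ref{first} provides a sequence $p_m$ along which
$$
|X|^2\to\inf|X|^2,\qquad |T|\to0,
$$
and after moving each $p_m$ slightly we may assume $D^2(p_m)>0$.

\noindent
The $c_i$ are bounded, so \eqref{key} gives $D^2(p_m)\to0$. By \eqref{pyth} it
follows that $\inf|X|^2=2S$, and hence that
$$
|T|^2\ge D^2\quad\text{everywhere on }M.
$$
Inserting this in \eqref{key} and dividing by $D^2(p_m)$, we find
$$
S(S-1)\ge\min\{c_1(p_m),c_2(p_m)\}.
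$$
But $D^2(p_m)\to0$ forces $\lambda_i^2(p_m)\to S/2$, so $c_i(p_m)\to S^2$. Thus
$S(S-1)\ge S^2$, which is false. This proves the claim.

\vskip1mm
\noindent
It remains to identify the surface. Since $h$ is parallel, the $\lambda_i$ are
locally constant, the rank of $h$ is constant, and \eqref{dH} reduces to
$$
\lambda_ix_i=0,\qquad \lambda_i(1-H\lambda_i)=0.
$$
If $h=0$, then $N$ is locally constant and $\langle X,N\rangle=0$, so $X(M)$
lies in a plane through the origin. If $\lambda_1\lambda_2\ne0$, then $T=0$ and
$H^2=H\lambda_1+H\lambda_2=2$, so $|X|^2=2$. If $\lambda_1\ne0=\lambda_2$, then
$x_1=0$ and $H^2=1$. In this case $e_2$ spans the kernel of the parallel tensor
$h$, so $\omega_{21}=0$ and $de_2=0$. The line $\mathbb Re_2$ is therefore fixed,
and the squared distance from $X$ to it is $x_1^2+H^2=1$.

\noindent
Thus $X$ is a local isometry into one of the three surfaces. Since $M$ is
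complete, $X$ is a covering of the whole surface.
\end{proof}

\section{Proof of theorem 1.2}

\noindent
Completeness was used above only to find the points $p_m$ and to see that $X$ is
a covering. It is therefore enough to exclude $S>1$ by a local argument.

\begin{proof}[Proof of theorem \ref{local}]
Suppose $S>1$. As before, there is a non-umbilic point, and by \eqref{key} we
may assume that $\lambda_1x_1\ne0$ there. Near this point take a smooth principal
frame, and put
$$
t=\lambda_2/\lambda_1\ne1,\qquad u=x_1^2,\qquad v=x_2^2.
$$
Then $S=\lambda_1^2(1+t^2)$, and \eqref{key} divided by $\lambda_1^4$ is
\begin{equation}\label{constraint}
(3+t^2)u+t^2(1+3t^2)v=(S-1)(1+t^2)(1-t)^2.
\end{equation}
In a principal frame, $e_1(\lambda_i)=h_{ii1}$ and $D\,\omega_{12}(e_1)=h_{112}$.
So \eqref{solved} yields
$$
e_1(t)=\frac{(1+t^2)x_1}{1-t}\ne0,\qquad
\omega_{12}(e_1)=-\frac{t^2x_2}{(1-t)^2},
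$$
while differentiation of $x_i=\langle X,e_i\rangle$ yields
$$
e_1(x_1)=1-H\lambda_1+x_2\,\omega_{12}(e_1),\qquad
e_1(x_2)=-x_1\,\omega_{12}(e_1).
$$
We can thus use $t$ as the parameter on a short integral curve of $e_1$, and
along this curve
\begin{equation}\label{ode}
\begin{aligned}
\frac{du}{dt}&=\frac{2(1-t)}{1+t^2}
\left(1-\frac{S(1+t)}{1+t^2}-\frac{t^2v}{(1-t)^2}\right),\\
\frac{dv}{dt}&=\frac{2t^2v}{(1-t)(1+t^2)}.
\end{aligned}
\end{equation}
This is an inhomogeneous linear system whose coefficients are holomorphic on
$\mathbb C\setminus\{1,\pm\sqrt{-1}\}$. Choose a simply connected domain in this
set which contains $0$ and the parameter interval. Then $u$ and $v$ extend to a
holomorphic solution of \eqref{ode} on this domain, and \eqref{constraint}
continues to hold by the identity theorem. At $t=0$, the system \eqref{ode} gives
$u'(0)=2(1-S)$, whereas the derivative of \eqref{constraint} gives
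$3u'(0)=2(1-S)$. Hence $S=1$, a contradiction.
\end{proof}

\end{document}
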